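\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{Tm}{Theorem}[section]
\newtheorem{La}[Tm]{Lemma}
\newtheorem{Pn}[Tm]{Proposition}
\newtheorem{Cy}[Tm]{Corollary}
\theoremstyle{definition}
\newtheorem{Dn}[Tm]{Definition}
\newtheorem{Rk}[Tm]{Remark}
\newtheorem{Ex}[Tm]{Example}
\numberwithin{equation}{section}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\hh}{\mathbb{H}}
\newcommand{\sph}{\mathbb{S}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\B}{\mathcal{B}}

\title[The converse of the S-resolvent equation]{The converse of the S-resolvent equation and the sets on which it holds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Alpay, Colombo, Gantner and Sabadini showed that the right and the left S-resolvent operators of a bounded paravector operator are linked by an identity, now known as the S-resolvent equation. We turn their theorem into a characterization. We treat the identity as an equation for two unknown operator valued functions, on which no regularity is imposed. We then find all the pairs of sets on which its solutions are precisely the S-resolvent operators of closed linear relations. For functions with a common domain $\Omega$, this happens if and only if every non real point of $\Omega$ shares its sphere with another point of $\Omega$, and one of the spheres meeting $\Omega$ is a limit of the others. For different domains the answer also involves the zero sets of slice hyperholomorphic functions. The results hold for Clifford and for quaternionic operators.
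\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The S-functional calculus extends the Riesz-Dunford calculus to quaternionic operators and to tuples of non commuting operators. It has two kernels. For a bounded operator $T$ on a Clifford module and a paravector $s\in\rr^{n+1}$, with real part $s_0$, they are
\[
S_L^{-1}(s,T)=Q_s(T)(\overline s-T),\qquad S_R^{-1}(s,T)=(\overline s-T)Q_s(T),
\]
where $Q_s(T)=(T^2-2s_0T+|s|^2)^{-1}$. They are defined on the S-resolvent set $\rho_S(T)$, where this inverse exists. With each point $s$, this set contains the sphere $[s]$ of the paravectors with the same real part and the same modulus as $s$.

The main theorem of Alpay, Colombo, Gantner and Sabadini \cite{ACGS} states that, for a bounded paravector operator $T$, the functions $R(s)=S_R^{-1}(s,T)$ and $L(p)=S_L^{-1}(p,T)$ satisfy
\begin{equation}\label{SRE}
R(s)L(p)=\big[(R(s)-L(p))p-\overline s(R(s)-L(p))\big](p^2-2s_0p+|s|^2)^{-1}
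\end{equation}
whenever the right hand side is defined, that is, for $p\notin[s]$. The theorem was later extended to closed operators \cite{CG} and to full Clifford operators \cite{CGKS}. There are versions with a commuting operator inserted between the resolvents, see \cite[Theorem 2.15]{CDM}, and with boundary conditions \cite{M}. Related equations are known for the left S-resolvent alone \cite{GR} and for calculi derived from the Fueter-Sce theorem \cite{CDM,CDS}.

All these results start from an operator and produce an identity. The complex resolvent equation has a stronger property: every solution, on any non empty subset of $\cc$, is the resolvent of a closed linear relation. This is the basic fact of the theory of pseudo-resolvents, see \cite{HP} and \cite[Proposition A.2.4]{H}. To our knowledge, the corresponding question for \eqref{SRE} has not been studied. The classical argument does not apply to it, for three reasons. There are two unknown functions, they are multiplied in one order only, and the equation never compares them on the same sphere.

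In this paper we answer the question completely. Let $\Omega\subseteq\rr^{n+1}$ be a set such that
\begin{itemize}
\item[(A)] for every non real $s\in\Omega$, the sphere $[s]$ contains a second point of $\Omega$;
\item[(B)] some sphere meeting $\Omega$ is a limit of other spheres meeting $\Omega$.
\end{itemize}
For $n\geq2$, any non empty open set is an example. We prove that arbitrary functions $R$ and $L$ on $\Omega$ satisfy \eqref{SRE} \emph{if and only if}
\[
\Omega\subseteq\rho_S(T),\qquad R=S_R^{-1}(\cdot,T),\qquad L=S_L^{-1}(\cdot,T)
\]
for a closed linear relation $T$, which is then unique. Moreover, this equivalence fails for \emph{every} non empty set which violates (A) or (B). For instance, it fails on $\{1/k:k\geq1\}$, and it holds once the point $0$ is added.

This is a special case of Theorem \ref{main}, where $R$ and $L$ are defined on two arbitrary sets. Such pairs occur naturally: in the proof of the product rule in \cite{ACGS}, the variables $s$ and $p$ run over two different contours. For two sets a further obstruction appears, namely that one of them may lie in the zero set of a slice hyperholomorphic function. Theorem \ref{main} gives four conditions which together are necessary and sufficient.

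The paper is organized as follows. Section 2 introduces the S-resolvent operators of a closed relation and contains the direct part of the characterization, which is elementary. In Section 3 we prove the main theorem and give some applications. Section 4 treats finite dimensional modules, where (B) is replaced by the presence of three spheres, and quaternionic operators.

\section{Preliminary results}

We denote by $\rr_n$, $n\geq 1$, the real Clifford algebra with anticommuting generators $e_1,\dots,e_n$ of square $-1$. Points of $\rr^{n+1}$ are identified with paravectors $s=s_0+\sum s_je_j$, and $\sph$ is the set of those with $s_0=0$ and $|s|=1$.

Let $\cc_n=\rr_n\oplus i\rr_n$, where $i$ commutes with $\rr_n$, and let $\tau:\cc_n\to\cc$ be the scalar part. The bilinear form $\tau(xy)$ is non degenerate. The reversion is the complex linear anti-automorphism of $\cc_n$ which fixes the paravectors; it preserves $\tau$. For $z\in\cc$ and $I\in\sph$ we set
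\[
z_I=\operatorname{Re}z+I\operatorname{Im}z,\qquad \pi_I=\tfrac12(1-iI).
\]
Then
\begin{equation}\label{idem}
\pi_I+\pi_{-I}=1,\qquad \pi_I\pi_{-I}=0,\qquad z_I=z\pi_I+\overline z\,\pi_{-I}.
\end{equation}
If $I\neq J$, the element $\pi_I-\pi_J=\frac i2(J-I)$ is invertible. We write $w\sim z$ when $w\in\{z,\overline z\}$, which means that $[w_J]=[z_I]$. A real point is regarded as a sphere.

Let $V\neq\{0\}$ be a two sided Banach module over $\rr_n$, and let $\B(V)$ be the algebra of its bounded right linear operators. A Clifford number is identified with the operator of left multiplication by it. We put
\[
V_\cc=V\oplus iV,\qquad \A=\B(V)\oplus i\B(V),\qquad (a+ib)^\#=a-ib .
\]
Thus $\A$ is the complex Banach algebra of the bounded operators on $V_\cc$ which are complex linear and right linear, and $\#$ is an antilinear automorphism of $\A$.

A \emph{closed relation} is a closed right submodule $T$ of $V\times V$. Operators are identified with their graphs. Let $\rho(T)$ be the set of $z\in\cc$ for which $(x,y)\mapsto zx-y$ maps $T_\cc=T\oplus iT$ bijectively onto $V_\cc$. The inverse has the form
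\[
v\mapsto (r_T(z)v,\ zr_T(z)v-v),\qquad r_T(z)\in\A .
\]
The set $\rho(T)$ is open and symmetric about $\rr$, the function $r_T$ is holomorphic, and $r_T(z)^\#=r_T(\overline z)$. A single value of $r_T$ determines $T$. Note also that if $T\subseteq T'$ and $\rho(T)\cap\rho(T')\neq\emptyset$, then $T=T'$.

\begin{Dn}[The S-resolvent operators of a relation]\label{defS}
For a closed relation $T$ we set $\rho_S(T)=\{z_I: z\in\rho(T),\ I\in\sph\}$ and
\[
\begin{split}
S_L^{-1}(z_I,T)&=r_T(z)\pi_I+r_T(\overline z)\pi_{-I},\\
S_R^{-1}(z_I,T)&=\pi_Ir_T(z)+\pi_{-I}r_T(\overline z).
\end{split}
\]
These operators are fixed by $\#$, so they belong to $\B(V)$.
\end{Dn}

\begin{Rk}
If $T$ is a closed operator and $s=z_I$, then $T^2-2s_0T+|s|^2$ is the product of $z-T$ and $\overline z-T$, in either order. Hence $\rho_S(T)$ is the usual S-resolvent set and $r_T(z)=(\overline z-T)Q_s(T)$. We recover the usual formulas $S_L^{-1}(s,T)=Q_s(T)\overline s-TQ_s(T)$ and $S_R^{-1}(s,T)=(\overline s-T)Q_s(T)$. This way of writing the S-resolvent operators is not new. It says that $r_T$ is their stem function in the sense of \cite{GP1}; closely related formulas are in \cite{CMS,G,HSX}.
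\end{Rk}

For $I\neq J$, it follows from \eqref{idem} that
\begin{equation}\label{recover}
\begin{split}
r_T(z)&=\big(S_L^{-1}(z_I,T)\pi_I-S_L^{-1}(z_J,T)\pi_J\big)(\pi_I-\pi_J)^{-1}\\
&=(\pi_I-\pi_J)^{-1}\big(\pi_IS_R^{-1}(z_I,T)-\pi_JS_R^{-1}(z_J,T)\big).
\end{split}
\end{equation}

The next result extends the theorem of \cite{ACGS} to relations. As in that paper, the equation is deduced from a left and a right identity.

\begin{Pn}\label{direct}
Let $T$ be a closed relation and let $s,p\in\rho_S(T)$. Then $L=S_L^{-1}(p,T)$ and $R=S_R^{-1}(s,T)$ satisfy
\begin{gather}
(Lv,\ Lpv-v)\in T\quad\text{for all } v\in V,\label{left}\\
sRx-Ry=x\quad\text{for all }(x,y)\in T.\label{right}
\end{gather}
Any operators $R,L$ which satisfy \eqref{left} and \eqref{right}, for some paravectors $s,p$ and some set $T\subseteq V\times V$, also satisfy
\begin{equation}\label{Syl}
R-L=RLp-sRL .
\end{equation}
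For $p\notin[s]$, equation \eqref{Syl} is equivalent to \eqref{SRE}.
\end{Pn}

\begin{proof}
Let $p=z_I$. By \eqref{idem}, the pair in \eqref{left} is the sum of $(r_T(z)\pi_Iv,\ zr_T(z)\pi_Iv-\pi_Iv)\in T_\cc$ and of its conjugate. For $s=w_J$ and $(x,y)\in T$ we have
\[
sRx-Ry=\pi_Jr_T(w)(wx-y)+\pi_{-J}r_T(\overline w)(\overline wx-y)=x .
\]
Inserting \eqref{left} into \eqref{right} gives \eqref{Syl}. Finally, the maps $X\mapsto Xp-sX$ and $X\mapsto Xp-\overline sX$ commute. Their product is the right multiplication by the paravector $p^2-2s_0p+|s|^2$, which is not zero for $p\notin[s]$. So the inverse of the first map is $X\mapsto(Xp-\overline sX)(p^2-2s_0p+|s|^2)^{-1}$, and the last assertion follows.
\end{proof}

Observe that S-resolvent operators satisfy \eqref{Syl} also when $p\in[s]$. We will need the following lifting theorem of Leiterer \cite{Le}, see also \cite[Theorem 3.2.1]{LN}.

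\begin{Tm}[Leiterer]\label{Leiterer}
Let $U\subseteq\cc$ be open and let $X_1,X_2$ be complex Banach spaces. Let $\Lambda(z):X_1\to X_2$ be bounded surjective operators which depend holomorphically on $z\in U$. Then for every holomorphic $f:U\to X_2$ there is a holomorphic $\psi:U\to X_1$ such that $\Lambda(z)\psi(z)=f(z)$ on $U$.
\end{Tm}

\section{The case of Clifford operators}

From now on $\Sigma$ and $\Pi$ are arbitrary non empty subsets of $\rr^{n+1}$.

\begin{Dn}[Solutions and determining pairs]
A \emph{solution} on $\Sigma\times\Pi$ is a pair of functions $R:\Sigma\to\B(V)$, $L:\Pi\to\B(V)$ which satisfy \eqref{SRE} for all $s\in\Sigma$ and $p\in\Pi\setminus[s]$. It is \emph{generated} by the closed relation $T$ if $\Sigma\cup\Pi\subseteq\rho_S(T)$, $R=S_R^{-1}(\cdot,T)$ on $\Sigma$ and $L=S_L^{-1}(\cdot,T)$ on $\Pi$. The pair $(\Sigma,\Pi)$ is \emph{determining} if, for every $V$, every solution is generated by a closed relation.
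\end{Dn}

For $\Omega\subseteq\rr^{n+1}$ and $z\in\cc$ we put $\Omega(z)=\{I\in\sph: z_I\in\Omega\}$ and
\[
\Omega^{(k)}=\{z\in\cc:\ \Omega(z)\text{ has at least $k$ elements}\},\qquad k=1,2.
\]
Both sets are symmetric about $\rr$. The real points of $\Omega$ belong to $\Omega^{(2)}$.

\begin{Dn}[Thin sets]\label{thin}
The set $\Omega$ is \emph{thin over} $C\subseteq\cc$ if there are an open set $U\supseteq C$ and a holomorphic function $F:U\to\cc_n$ such that $\tau(F)=1$ on $U$ and
\[
F(z)\pi_I=0\qquad\text{for all } z\in C,\ I\in\Omega(z).
\]
\end{Dn}

\begin{Rk}\label{thinrk}
Since $\pi_I-\pi_J$ is invertible, $\Omega$ is never thin over a set which meets $\Omega^{(2)}$. It is thin over every single point $z\notin\Omega^{(2)}$: take $F=2\pi_{-I}$, where $\Omega(z)\subseteq\{I\}$.

To see the meaning of the definition, suppose that $F(\overline z)=F(z)^\#$. Then $f(z_I)=F(z)\pi_I+F(\overline z)\pi_{-I}$ is right slice hyperholomorphic, and $F(z)\pi_I=0$ is equivalent to $f(z_I)=0$. So the part of $\Omega$ over $C$ lies in a zero set which contains no sphere. Such zero sets need not be discrete; the surfaces which they can contain are called wings in \cite{GP2}.
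\end{Rk}

We first write the equation as an orthogonality relation between rows and columns with two entries in $\A$. Let
\[
P_z=(z,\,-1),\qquad E_z=\binom1z .
\]
The kernel of a row is a closed right $\A$-submodule of the space $\A^2$ of columns. Given a solution $(R,L)$, for $I\in\Pi(z)$ and $J\in\Sigma(w)$ we define
\[
g_{z,I}=\binom{L(z_I)}{zL(z_I)-1}\pi_I,\qquad h_{w,J}=\pi_J\big(1-wR(w_J),\ R(w_J)\big).
\]
Let $G_z$ be the right $\A$-module generated by the $g_{z,I}$, $I\in\Pi(z)$. Let $H_w$ be the left $\A$-module generated by the $h_{w,J}$, $J\in\Sigma(w)$. These modules are zero when there are no generators, and $G_z^\#=G_{\overline z}$, $H_w^\#=H_{\overline w}$. Multiplying \eqref{Syl} by $\pi_J$ on the left and by $\pi_I$ on the right, we obtain
\begin{equation}\label{orth}
H_wG_z=0\qquad\text{for } w\not\sim z .
\end{equation}
We have $P_zg_{z,I}=\pi_I$ and $h_{w,J}E_w=\pi_J$. Since $\pi_I-\pi_J$ is invertible for $I\ne J$, we can fix
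\begin{equation}\label{gh}
\begin{aligned}
&g_z\in G_z&&\text{with } P_zg_z=1,&&\text{for } z\in\Pi^{(2)},\\
&h_w\in H_w&&\text{with } h_wE_w=1,&&\text{for } w\in\Sigma^{(2)}.
\end{aligned}
\end{equation}

This setting has a symmetry. Replace $\A$ by the opposite algebra, into which $\cc_n$ is mapped through the reversion. Then $(L,R)$ satisfies \eqref{Syl} on $\Pi\times\Sigma$, for points on different spheres, and the column $\binom xy$ takes the role of the row $(-y,x)$. The three lemmas below use only that $\A$ is a unital complex Banach algebra with a unital homomorphism $\cc_n\to\A$. So they also hold for the opposite algebra.

\begin{La}\label{basic}
For $\mu\in\cc$ and $a\in\A$ let
\begin{equation}\label{gec}
\gamma=\binom{a}{\mu a-1},\qquad \eta=(1-\mu a,\ a),\qquad c(z)=1+(z-\mu)a .
\end{equation}
Every column with $P_\mu\gamma=1$ and every row with $\eta E_\mu=1$ has this form. Moreover:
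\begin{itemize}
\item[(i)] $\ker\eta=\gamma\A$, the rows which annihilate $\gamma$ form the module $\A\eta$, and $P_z\gamma=\eta E_z=c(z)$.
\item[(ii)] $P_z:\gamma\A\to\A$ is an isomorphism if and only if $c(z)$ is invertible. Its inverse is then $x\mapsto\gamma c(z)^{-1}x$.
\end{itemize}
\end{La}

\begin{proof}
The first assertion is immediate. A direct computation gives $P_z\gamma=\eta E_z=c(z)$ and $\eta\gamma=0$, and shows that $\gamma P_\mu+E_\mu\eta$ is the identity matrix. This proves (i). Since $x\mapsto\gamma x$ is an isomorphism of $\A$ onto $\gamma\A$, with inverse $P_\mu$, we also get (ii).
\end{proof}

For a closed right submodule $N$ of $\A^2$, let $\rho_-(N)$ be the set of $z$ such that $P_z$ is bounded below on $N$ and $1\notin P_zN$. Equivalently, the map $(g,t)\mapsto P_zg+t$ is bounded below on $N\oplus\cc$. Hence $\rho_-(N)$ is open. The next lemma shows how thin sets arise.

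\begin{La}\label{criterion}
Let $\Omega\subseteq\rr^{n+1}$ and $Z\subseteq C\subseteq\rho_-(N)$, where $Z$ has no accumulation point in $C$. Assume that:
\begin{itemize}
\item[(i)] for $z\in C\setminus Z$ and $I\in\Omega(z)$, we have $\pi_I\in P_zN$;
\item[(ii)] for $z\in Z$, some proper right ideal of $\A$ contains $P_zN$ and all the $\pi_I$, $I\in\Omega(z)$.
\end{itemize}
Then $\Omega$ is thin over $C$.
\end{La}

\begin{proof}
Let $U$ be obtained from $\rho_-(N)$ by removing the accumulation points of $Z$. It is an open set containing $C$, in which $Z$ is closed and discrete. For $z\in U$ consider the map between dual spaces
\[
\Lambda(z):\A'\to N'\oplus\cc,\qquad \Lambda(z)\phi=(\phi\circ P_z,\ \phi(1)).
\]
It is the adjoint of a map which is bounded below, so it is surjective.

The closure of a proper right ideal does not contain $1$. Hence for each $z\in Z$ there is $\phi_z\in\A'$ which vanishes on the ideal in (ii) and has $\phi_z(1)=1$. In particular, $\Lambda(z)\phi_z=(0,1)$. By the Weierstrass theorem there is a holomorphic $b:U\to\cc$ with simple zeros on $Z$ and no other zeros. By the Mittag-Leffler theorem, whose usual proof applies to vector valued principal parts, there is a holomorphic $\chi:U\to\A'$ with $\chi(z)=\phi_z$ on $Z$.

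The function $(\Lambda\chi-(0,1))/b$ is holomorphic on $U$. By Theorem \ref{Leiterer} it equals $\Lambda\psi$ for a holomorphic $\psi$. Then $\phi=\chi-b\psi$ satisfies $\Lambda\phi=(0,1)$ on $U$ and $\phi(z)=\phi_z$ on $Z$. It follows that $\phi(z)$ vanishes on $\pi_I\A$ for all $z\in C$ and $I\in\Omega(z)$. Define $F:U\to\cc_n$ by
\[
\tau(F(z)x)=\phi(z)(x),\qquad x\in\cc_n .
\]
Since the form $\tau(xy)$ is non degenerate, $F$ is well defined and has the properties required in Definition \ref{thin}.
\end{proof}

The last lemma compensates for the absence of the equation when $p\in[s]$. The point is that the index $k_0$ does not depend on $f$.

\begin{La}\label{noether}
Let $\Delta$ be an open disc with center $\lambda$, let $z_k\in\Delta\setminus\{\lambda\}$ tend to $\lambda$, and let $I_k\in\sph$. There is $k_0$ with the following property. If $f:\Delta\to\A$ is holomorphic and $f(z_k)\pi_{I_k}=0$ for all but finitely many $k$, then $f(z_k)\pi_{I_k}=0$ for all $k\geq k_0$.
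\end{La}

\begin{proof}
Let $\mathcal M$ be the space of holomorphic functions $F$ from $\Delta$ to the dual of $\cc_n$ such that $F(z_k)(\pi_{I_k})=0$ for all but finitely many $k$. Choose $F_1,\dots,F_m\in\mathcal M$ with $F_1\wedge\dots\wedge F_m\not\equiv0$ and with $m\geq0$ maximal. This is possible because $\cc_n$ is finite dimensional. The zeros of this wedge product do not accumulate at $\lambda$. So there is $k_0$ such that, for $k\geq k_0$, the functionals $F_j(z_k)$ are linearly independent and vanish at $\pi_{I_k}$.

If $F\in\mathcal M$, then $F\wedge F_1\wedge\dots\wedge F_m\equiv0$. Thus, for $k\geq k_0$, the functional $F(z_k)$ is a linear combination of the $F_j(z_k)$, and it vanishes at $\pi_{I_k}$. It remains to apply this to $F(z)(x)=\phi(f(z)x)$, for every $\phi\in\A'$.
\end{proof}

We can now prove the main result.

\begin{Tm}\label{main}
Let $\Sigma,\Pi\subseteq\rr^{n+1}$ be non empty, and let $K=\Sigma^{(1)}\cup\Pi^{(1)}\subseteq\cc$. The pair $(\Sigma,\Pi)$ is determining if and only if the following conditions hold.
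\begin{itemize}
\item[(a)] $K=\Sigma^{(2)}\cup\Pi^{(2)}$.
\item[(b)] $K$ has a non isolated point.
\item[(c)] Neither $\Sigma$ nor $\Pi$ is thin over a non empty subset of $K$ which is open and closed in $K$.
\item[(d)] None of the sets $\Pi\setminus[s]$, $s\in\Sigma$, and $\Sigma\setminus[p]$, $p\in\Pi$, is thin over $K$.
\end{itemize}
In this case $T\mapsto(S_R^{-1}(\cdot,T),S_L^{-1}(\cdot,T))$ is a bijection from the closed relations with $\Sigma\cup\Pi\subseteq\rho_S(T)$ onto the solutions on $\Sigma\times\Pi$.
\end{Tm}

\begin{proof}[Proof of the sufficiency]
The map takes its values in the solutions by Proposition \ref{direct}. It is injective by (a) and \eqref{recover}. Let $(R,L)$ be a solution. In the first four steps we find $\mu\in K$ and $a\in\A$ such that, in the notation \eqref{gec},
\begin{equation}\label{goal}
\eta\gamma^\#=0,\qquad H_z\gamma=0,\qquad \eta G_z=0,\qquad c(z)\text{ is invertible},
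\end{equation}
for all $z\in K$. Since $\eta\gamma^\#=0$ is equivalent to $\eta^\#\gamma=0$, this statement is invariant under the symmetry described above. So are the hypotheses.

\medskip
STEP I. We show that, possibly after applying the symmetry, there are an accumulation point $\mu\in K$ of $\Sigma^{(2)}$ and a column $\gamma$ such that
\begin{equation}\label{seed}
P_\mu\gamma=1,\qquad H_w\gamma=0\quad\text{for all }w\not\sim\mu .
\end{equation}
If some $\mu\in\Pi^{(2)}$ is an accumulation point of $\Sigma^{(2)}$, we take $\gamma=g_\mu$. If some point of $\Sigma^{(2)}$ is an accumulation point of $\Pi^{(2)}$, we use the symmetry.

Suppose that neither case occurs. By (a), the points of $\Sigma^{(2)}\cap\Pi^{(2)}$ are then isolated in $K$, and the sets $\Sigma^{(2)}\setminus\Pi^{(2)}$ and $\Pi^{(2)}\setminus\Sigma^{(2)}$ are open in $K$. These three sets partition $K$, so they are also closed in $K$. By (b) and the symmetry we may assume that
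\[
C=\Sigma^{(2)}\setminus\Pi^{(2)}\neq\emptyset .
\]
By (c) and Remark \ref{thinrk}, $C$ has no isolated points. So it is enough to solve \eqref{seed} for some $\mu\in C$. Assume that this is impossible, and consider the closed right submodules
\[
N_z=\{g: H_wg=0\text{ for all }w\not\sim z\},\qquad N_*=\{g:H_wg=0\text{ for all }w\}.
\]
For $z\in C$ the right ideal $P_zN_z$ is proper, by our assumption. It contains $P_zN_*$ and, by \eqref{orth}, all the $\pi_I$ with $I\in\Pi(z)$. Moreover $P_z$ is bounded below on $\ker h_z\supseteq N_*$, by Lemma \ref{basic}. Hence $C\subseteq\rho_-(N_*)$.

We claim that $Z=\{z\in C:G_z\not\subseteq N_*\}$ has no accumulation point in $C$. Otherwise there are distinct points $z_k\to\lambda\in C$, with $z_k\not\sim\lambda$, and $I_k\in\Pi(z_k)$ such that $g_{z_k,I_k}\notin N_*$. Apply Lemma \ref{basic} to the row $h_\lambda$. On a disc $\Delta$ centered at $\lambda$, the inverse of $P_z:\ker h_\lambda\to\A$ is the multiplication by a holomorphic column $\delta(z)$. We may assume that $z_k\in\Delta$. Since $g_{z_k,I_k}\in\ker h_\lambda$ by \eqref{orth}, we have
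\[
g_{z_k,I_k}=\delta(z_k)\pi_{I_k}.
\]
Let $w\in\cc$ and $h\in H_w$. By \eqref{orth}, $h\delta(z_k)\pi_{I_k}=0$ for all $k$ with at most two exceptions. Lemma \ref{noether} gives one index $k_0$ for which this holds for all $w$ and $h$. Thus $g_{z_{k_0},I_{k_0}}\in N_*$, and this contradiction proves the claim.

Lemma \ref{criterion}, applied to $N_*$, now shows that $\Pi$ is thin over $C$. This contradicts (c).

\medskip
STEP II. Let $\mu$ and $\gamma$ be as in Step I. Define $a$, $\eta$ and $c(z)$ by \eqref{gec}, and put $N=\gamma\A=\ker\eta$. Let $w\in\Sigma^{(2)}$, $w\not\sim\mu$, be so close to $\mu$ that $c(w)$ is invertible. Then $N\subseteq\ker h_w$, and $P_w$ maps both modules bijectively onto $\A$. Therefore
\[
N=\ker h_w .
\]
There are infinitely many such $w$. Given $z$, we choose one with $w\not\sim z$, and \eqref{orth} gives $G_z\subseteq N$. Also $H_w\gamma^\#=(H_{\overline w}\gamma)^\#=0$, so $\gamma^\#\in N$. This proves the first and the third equality in \eqref{goal}. It also shows that $N^\#=N$. Hence $P_{\overline\mu}$ maps $N$ bijectively onto $\A$, and $c(\overline\mu)$ is invertible.

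\medskip
STEP III. We show that $c(z)$ is invertible on $K$. Let $z\not\sim\mu$. If $z\in\Sigma^{(2)}$, write $h_z=(1-zb,\ b)$. The equality $h_z\gamma=0$ reads $a=bc(z)$, whence
\[
(1-(z-\mu)b)\,c(z)=1 .
\]
If $z\in\Pi^{(2)}$, the equality $\eta g_z=0$ shows in the same way that $c(z)$ is right invertible.

In a Banach algebra, the invertible elements, those which are only left invertible and those which are only right invertible form three disjoint open sets. By (a), they induce a partition of $K$ into three sets which are open and closed in $K$. Let $C_1$ and $C_2$ be the second and the third of them. They contain neither $\mu$ nor $\overline\mu$.

We have $C_1\subseteq\rho_-(N)$, and $\pi_I=P_zg_{z,I}\in P_zN$ for $I\in\Pi(z)$. By Lemma \ref{criterion} with $Z=\emptyset$, the set $\Pi$ is thin over $C_1$. Symmetrically, $H_w\subseteq\A\eta$ for $w\in C_2$, and $\Sigma$ is thin over $C_2$. By (c), both sets are empty.

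\medskip
STEP IV. It remains to show that $H_w\gamma=0$ for $w\sim\mu$. Suppose that $h\in H_w$ and $h\gamma\neq0$. Then $\Sigma$ contains a point $s=w_J$, and $N_0=N\cap\ker h$ is a proper closed submodule of $N$. By Step III, $K\subseteq\rho_-(N_0)$. By \eqref{orth}, $G_z\subseteq N_0$ for $z\not\sim w$. Lemma \ref{criterion} with $Z=\emptyset$ shows that $\Pi\setminus[s]$ is thin over $K$, which contradicts (d). This proves \eqref{goal}.

\medskip
STEP V. We deduce from \eqref{goal} that the solution is generated by a relation. The set
\[
\{\gamma v:v\in V_\cc\}=\{(x,y)\in V_\cc\times V_\cc: x=a(\mu x-y)\}
\]
is a closed complex subspace and a right $\rr_n$-submodule. It is invariant under conjugation, because $\gamma^\#\in\gamma\A$. So it equals $T_\cc$ for a closed relation $T$. From $P_z\gamma=c(z)$ we get $K\subseteq\rho(T)$ and
\[
\gamma c(z)^{-1}=\binom{r_T(z)}{zr_T(z)-1},\qquad z\in K .
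\]
By Lemma \ref{basic} and \eqref{goal}, we have $g_{z,I}=\gamma c(z)^{-1}\pi_I$ and $h_{w,J}\gamma c(w)^{-1}=0$. These equalities give
\[
L(z_I)\pi_I=r_T(z)\pi_I,\qquad \pi_JR(w_J)=\pi_Jr_T(w).
\]
Adding to each of them its conjugate, we obtain $L=S_L^{-1}(\cdot,T)$ and $R=S_R^{-1}(\cdot,T)$.
\end{proof}

\begin{proof}[Proof of the necessity]
If $\Sigma\cup\Pi$ lies in one sphere, then $R=0$, $L=1$ is a solution. It violates \eqref{Syl}, so it is not generated by a relation. Hence we may assume that $\Sigma\cup\Pi$ meets at least two spheres.

We will construct solutions whose values are bounded operators on a complex Hilbert space $Y$, on which $\rr_n$ acts by bounded complex linear operators. In these constructions the $i$ in $\pi_I$ is the imaginary unit of $Y$. To obtain solutions in the sense of the definition, take $V=Y\otimes_\rr\rr_n$, with the left action on the first factor and the right action on the second, and replace each operator $X$ by $X\otimes1$.

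\medskip
STEP I. Suppose that (a) fails at $z\in K$. Then $z\notin\rr$, and there are $I,J\in\sph$ with $\Pi(z)\subseteq\{I\}$ and $\Sigma(z)\subseteq\{J\}$. Let $Y=\cc_n\oplus\cc_n$, and choose $y\neq0$ with $\pi_Jy=0$. Since $\pi_IY$ has codimension at least two, some hyperplane $Y_1$ contains $\pi_IY$ and $y$. Let $B$ be a nilpotent Jordan block with kernel $\cc y$ and range $Y_1$.

Fix $q\in(\Sigma\cup\Pi)\setminus[z_I]$. By \eqref{idem}, $z-\overline q$ is invertible. Put $T=z+\varepsilon B$, with $\varepsilon>0$ so small that $T-\overline q$ is invertible. The set $\rho_S(T)$ is the complement of $[z_I]$, and outside this sphere we let $R$ and $L$ be the S-resolvent operators of $T$. By the choice of $B$, there are operators $\Gamma,\Gamma'$ with $(z-T)\Gamma\pi_I=\pi_I$ and $\pi_J\Gamma'(z-T)=\pi_J$. We set
\[
L(z_I)=\Gamma\pi_I+(\overline z-T)^{-1}\pi_{-I},\qquad R(z_J)=\pi_J\Gamma'+\pi_{-J}(\overline z-T)^{-1}.
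\]
Then \eqref{left} holds on $\Pi$ and \eqref{right} holds on $\Sigma$, so we have a solution.

Assume that it is generated by $T'$. Both S-resolvent operators of $T$ are invertible at $q$. Hence \eqref{left} gives $T\subseteq T'$ if $q\in\Pi$, and \eqref{right} gives $T'\subseteq T$ if $q\in\Sigma$. Since $q\in\rho_S(T)\cap\rho_S(T')$, we get $T=T'$. This is impossible, because $[z_I]$ meets $\Sigma\cup\Pi$.

\medskip
From now on we may assume (a). By \eqref{recover}, a generated solution is then determined by its values on any one sphere which meets $\Sigma\cup\Pi$. So it is enough to find \emph{two different solutions which agree outside one sphere}. We will use functions of the form
\begin{equation}\label{ansatz}
L(z_I)=\ell(z)\pi_I+\ell(\overline z)\pi_{-I},\qquad R(w_J)=\pi_Jr(w)+\pi_{-J}r(\overline w),
\end{equation}
where $\ell$ and $r$ are operator valued functions on $K$.

\medskip
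STEP II. Suppose that (b) fails. Then $K$ is countable, and $d_z=\operatorname{dist}(z,K\setminus\{z\})>0$ for $z\in K$. Choose $\kappa_z>0$ with $\sum_z(\kappa_zd_z)^{-2}<1$. On $X=\ell^2(\mathbb N)$ choose isometries $W_z$, $z\in K$, whose ranges are mutually orthogonal, as in \cite{Cu}. For $w\in K$ and arbitrary numbers $t_w\in\cc$ define
\[
\Theta_w=1+\sum_{z\neq w}\frac{W_z^*}{\kappa_z(w-z)},\qquad D_w=t_wW_wW_w^*+\sum_{z\neq w}\frac{W_zW_z^*}{w-z}.
\]
We have $|w-z|\geq d_z$ and $\sum_z\|W_z^*x\|^2\leq\|x\|^2$. By the Cauchy-Schwarz inequality $\|\Theta_w-1\|<1$, so $\Theta_w$ is invertible. The second series converges strongly to a bounded operator, because $|w-z|\geq d_w$. Put
\[
\ell(z)=\kappa_zW_z,\qquad r(w)=D_w\Theta_w^{-1}.
\]
For $z\neq w$, multiply the equality $r(w)\Theta_wW_z=D_wW_z$ by $\kappa_z(w-z)$. The result is
\[
r(w)-\ell(z)=(z-w)r(w)\ell(z).
\]
Therefore \eqref{ansatz} is a solution on $Y=X\otimes\cc_n$, as one sees by multiplying \eqref{Syl} by $\pi_{\pm J}$ on the left and by $\pi_{\pm I}$ on the right. If we change $t_w$ for one $w\in\Sigma^{(1)}$, we change $R$ on the corresponding sphere and nowhere else.

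\medskip
STEP III. Suppose that (c) or (d) fails. Transposition turns solutions on $\Pi\times\Sigma$ into solutions on $\Sigma\times\Pi$, if a Clifford number acts on the dual of $Y$ as the transpose of its reverse. So it is enough to consider two cases.
\begin{itemize}
\item[(c$'$)] $\Pi$ is thin over a non empty set $C$, open and closed in $K$. Then $C\subseteq\Sigma^{(2)}$ by (a) and Remark \ref{thinrk}, and we fix $s=w_J\in\Sigma$ with $w\in C$.
\item[(d$'$)] $\Pi\setminus[s]$ is thin over $C=K$, for some $s=w_J\in\Sigma$.
\end{itemize}
Let $F:U\to\cc_n$ be as in Definition \ref{thin}. If $C\neq K$, we intersect $U$ with the set of the points which are closer to $C$ than to $K\setminus C$. Thus no point of $K\setminus C$ lies in the closure of $U$.

We use a Bergman space model, in the spirit of \cite{CD}. Let $Y$ be the Hilbert space of the holomorphic functions $y:U\to\cc_n$ which are square integrable with the weight $e^{-|\zeta|}(1+|F(\zeta)|^2)^{-1}$. Clifford numbers act by left multiplication. Put $(\Phi y)(\zeta)=\tau(F(\zeta)y(\zeta))$, and define the closed subspace
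\[
T=\{(x,y)\in(\ker\Phi)^\perp\times Y:\ (\Phi y)(\zeta)=\zeta\,(\Phi x)(\zeta)\text{ on }U\}.
\]
For every $z$ the map $P_z:(x,y)\mapsto zx-y$ is injective on $T$. Indeed, $y=zx$ implies $\Phi x=0$, and so $x=0$. A function $v\in Y$ belongs to $P_zT$ if and only if $\Phi v=(z-\zeta)\Phi x$ for some $x\in Y$. We claim that
\begin{equation}\label{range}
P_zT=\begin{cases}Y,& z\in K\setminus C,\\ \{v\in Y:(\Phi v)(z)=0\},& z\in C.\end{cases}
\end{equation}
In the first case we take $x=v/(z-\zeta)$. In the second case one inclusion is clear. Conversely, let $(\Phi v)(z)=0$. The function
\[
v_0(\zeta)=v(z)-\tau(F(\zeta)v(z))
\]
belongs to $Y$ by the choice of the weight. It satisfies $v_0(z)=v(z)$, and $\Phi v_0=0$ because $\tau(F)=1$. So we can take $x=(v-v_0)/(z-\zeta)\in Y$. This proves \eqref{range}. For $z\in C$, the space $P_zT$ is thus a closed hyperplane which does not contain the constant $1$. It contains $\pi_IY$ whenever $F(z)\pi_I=0$.

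In case (c$'$), choose for each $z\in K$ a bounded operator $r(z)$ with $r(z)(zx-y)=x$ on $T$. Put $\ell=r$ in \eqref{ansatz}. Then \eqref{right} holds on $\Sigma$. Since $\pi_IY\subseteq P_zT$ for all $I\in\Pi(z)$, also \eqref{left} holds on $\Pi$. So we have a solution.

In case (d$'$), let $T_1=T+\cc\,(0,1)$. The map $P_z:T_1\to Y$ is bijective for all $z\in K$. Let $r(z)=\ell(z)$ be the first component of its inverse. Then \eqref{ansatz} satisfies \eqref{left} and \eqref{right} for $T_1$, so it is a solution. Moreover, \eqref{right} holds for $T$, and so does \eqref{left} when $p\in\Pi\setminus[s]$.

In both cases, let $\Psi v$ be the constant function $(\Phi v)(w)$. Then $\pi_J\Psi\neq0$, and by \eqref{range}
\[
s\pi_J\Psi x-\pi_J\Psi y=\pi_J\Psi(wx-y)=0,\qquad (x,y)\in T .
\]
Hence $R(s)+\pi_J\Psi$ still satisfies \eqref{right} for $T$. Replacing the single value $R(s)$ by this operator, we obtain a second solution.
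\end{proof}

\subsection{Some applications}

We begin with the case of a common domain, which is the setting of \cite{ACGS}. Condition (A) of the introduction says that $\Omega^{(1)}=\Omega^{(2)}$, and condition (B) says that $\Omega^{(1)}$ has a non isolated point.

\begin{Tm}\label{oneset}
Let $\Omega\subseteq\rr^{n+1}$ be non empty. The pair $(\Omega,\Omega)$ is determining if and only if $\Omega$ satisfies {\rm(A)} and {\rm(B)}.
\end{Tm}

\begin{proof}
For $\Sigma=\Pi=\Omega$, conditions (a) and (b) are (A) and (B). They imply that $K=\Omega^{(2)}$ and that $K$ is infinite. So (c) and (d) follow from Remark \ref{thinrk}.
\end{proof}

\begin{Rk}\label{scalar}
Conditions (A) and (B) remain necessary if one admits only the modules $X\otimes\rr_n$ of \cite{ACGS}, with $X$ a real Hilbert space. Indeed, the operators in Step II of the necessity are already right linear on $Y=X\otimes_\rr\rr_n$. If (A) fails at $p=z_I$, let $V=\rr_n$ and $T=\overline p$. Extend the S-resolvent operators of $T$ by $R(p)=L(p)=(p-\overline p)^{-1}$. This is a solution by Proposition \ref{direct}. Since $L(p)$ is invertible, a generating relation $T'$ would contain $T$ by \eqref{left}. But $(z-T)\pi_{-I}=0$, so $z\notin\rho(T')$.
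\end{Rk}

Relations cannot be avoided, since $R=L=0$ is a solution. However, one can read from a solution whether it comes from an operator.

\begin{Cy}
Let $\Omega$ satisfy {\rm(A)} and {\rm(B)}, and let $R,L:\Omega\to\B(V)$ be arbitrary functions. They are the S-resolvent operators of a closed operator $T$ with $\Omega\subseteq\rho_S(T)$ if and only if they satisfy \eqref{SRE} and $\bigcap_{s\in\Omega}\ker R(s)=\{0\}$. The domain of $T$ is $\sum_{p\in\Omega}L(p)V$. In particular, $T\in\B(V)$ if and only if this sum is $V$.
\end{Cy}

\begin{proof}
By Theorem \ref{oneset}, we may assume that $(R,L)$ is generated by a relation $T$. If $(0,y)\in T$, then $R(s)y=0$ for all $s$, by \eqref{right}. Conversely, if $R(s)y=0$ for all $s$, then $r_T(z)y=0$ for $z\in\Omega^{(2)}$ by \eqref{recover}, and so $(0,y)\in T$.

By \eqref{left}, the domain of $T$ contains every $L(p)V$. For distinct $I,J\in\Omega(z)$, the domain $r_T(z)V_\cc$ of $T_\cc$ is contained in $L(z_I)V_\cc+L(z_J)V_\cc$, by \eqref{recover}. Taking real parts we get the other inclusion. The last assertion follows from the closed graph theorem.
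\end{proof}

The equation also forces analyticity, and it detects the S-spectrum.

\begin{Cy}
\begin{itemize}
\item[(i)] If $(\Sigma,\Pi)$ satisfies {\rm(a)--(d)} and $(R,L)$ is a solution, then $R$ and $L$ extend to a left and to a right slice hyperholomorphic function, respectively, on an axially symmetric open set containing $\Sigma\cup\Pi$.
\item[(ii)] Let $T$ be a closed relation with $\rho_S(T)\neq\emptyset$. Its S-resolvent operators do not extend to a solution on $\Omega\times\Omega$ for any axially symmetric set $\Omega\supsetneq\rho_S(T)$.
\end{itemize}
\end{Cy}

\begin{proof}
Point (i) follows from Theorem \ref{main} and Definition \ref{defS}, since $r_T$ is holomorphic. In (ii), the set $\Omega$ satisfies (A) and (B). So an extension would be generated by a relation $T'$ with $\Omega\subseteq\rho_S(T')$, and $T'=T$ by \eqref{recover}.
\end{proof}

Remark \ref{scalar} shows that axial symmetry cannot be dropped in (ii). The following examples illustrate the conditions for two different sets.

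\begin{Ex}
Two circles of different radii in a plane $\rr+I\rr$, both centered at $0$, violate (c). On the other hand, the real interval $\Sigma=(0,1)$ and the single point $\Pi=\{0\}$ form a determining pair.
\end{Ex}

\begin{Ex}
Let $\Delta$ be an open disc in the upper half plane, and let $\alpha,\beta\subset\Delta$ be disjoint segments. For $I,J\in\sph$ put
\[
\Sigma=\bigcup_{z\in\Delta}[z_I],\qquad \Pi=\{z_I:z\in\alpha\}\cup\{z_J:z\in\beta\}.
\]
Here $K=\Sigma^{(2)}$ consists of $\Delta$ and of its mirror image. If $I=J$, the function $F=2\pi_{-I}$ shows that $\Pi$ is thin over $\Delta$. If $I\neq J$, then $\Pi$ is not thin over $\Delta$, even after the removal of a sphere. Indeed, the identity theorem would give $F\pi_I=F\pi_J=0$ on $\Delta$, and hence $F=0$. The same holds over the mirror image. So $(\Sigma,\Pi)$ is determining if and only if $I\neq J$. In particular, for two sets the answer does not depend only on the number of their points on each sphere.
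\end{Ex}

\section{The finite dimensional case and the quaternionic case}

\subsection{Finite dimensional modules}

The examples for discrete sets use isometries which are not surjective. The next result shows that infinite dimension is really needed there.

\begin{Tm}
Let $\Omega\subseteq\rr^{n+1}$ be non empty. All solutions on $\Omega\times\Omega$, on all finite dimensional modules, are generated by relations if and only if $\Omega$ satisfies {\rm(A)} and meets at least three spheres.
\end{Tm}

\begin{proof}
Assume the two conditions, and let $g_z$, $h_w$ be as in \eqref{gh}. For $w\not\sim z$ in $K=\Omega^{(2)}$ we have $g_z\A\subseteq\ker h_w$. By Lemma \ref{basic} both spaces have the dimension of $\A$, so they are equal. Given $z,z'\in K$, there is $w\in K$ with $w\not\sim z$ and $w\not\sim z'$. Hence all the modules $g_z\A$ and $\ker h_w$ are equal to one module $N$. By \eqref{orth}, $N$ contains every $G_z$ and is annihilated by every $H_w$. Moreover $P_z:N\to\A$ is bijective for all $z\in K$. So \eqref{goal} holds with $\gamma=g_\mu$, for any $\mu\in K$, and Step V of the proof of the sufficiency applies.

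Conversely, (A) is necessary by Remark \ref{scalar}. If $\Omega$ meets only one sphere, take $R=0$ and $L=1$. If it meets exactly two, fix $t\in\rr\setminus\Omega$. Put $R=0$ and $L(p)=(p-t)^{-1}$ on the first sphere, and $R(s)=(s-t)^{-1}$ and $L=0$ on the second. This solution violates \eqref{Syl} for $s=p$, so it is not generated by a relation.
\end{proof}

\subsection{The quaternionic setting}

Let $V$ be a two sided quaternionic Banach space, let $\Sigma,\Pi\subseteq\hh$, and let $\sph$ be the sphere of imaginary units. We replace $\cc_n$ by $\hh\oplus i\hh$, with a new central imaginary unit $i$, and $\tau$ by the complex linear extension of the real part. Then \eqref{idem} holds, $\pi_I-\pi_J$ is invertible for $I\neq J$, and $\tau(xy)$ is non degenerate.

The only other property of $\rr_n$ which we used is the existence of the reversion. Its role is taken by the quaternionic conjugation, so the symmetry now sends $(\Sigma,\Pi)$ to the pair of the conjugates of $\Pi$ and of $\Sigma$. Therefore all our results hold for quaternionic operators, with the same proofs and with one change. In conditions (c) and (d), the thinness of $\Sigma$ and of $\Sigma\setminus[p]$ must be defined by the equation $\pi_IF(z)=0$ instead of $F(z)\pi_I=0$. Theorem \ref{oneset} holds as it is stated.

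\end{document}
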